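\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[$\Z_p$-orbifolds and the Moonshine VOA]
{A short proof that the $\Z_p$-orbifold constructions give
the Moonshine vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{17B69, 11F22}

\keywords{Moonshine vertex operator algebra, cyclic orbifold, trace function}

\begin{abstract}
Let $p \in \{3,5,7,13\}$ and let $\tau$ be a lift of a fixed-point-free isometry
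of order $p$ of the Leech lattice $\Lambda$.
We give a short proof of the theorem of Abe, Lam and Yamada that the
$\Z_p$-orbifold construction for $V_\Lambda$ and $\tau$ yields the Moonshine
vertex operator algebra $V^\natural$.
The proof computes one trace in two ways.
It needs neither an orbifold construction of composite order nor the explicit
twisted modules for automorphisms of orders $p$ and $2p$.
\end{abstract}

\maketitle

\section{Introduction}

The orbifold construction starts from a holomorphic vertex operator algebra (VOA)
and a suitable automorphism of finite order. It produces another holomorphic VOA
by adjoining parts of the twisted modules to the fixed points.
Frenkel, Lepowsky and Meurman \cite{FLM} obtained the Moonshine VOA $V^\natural$
in this way from the Leech lattice VOA $V_\Lambda$ and a lift $\theta$ of $-1$.
They expected a lift $\tau$ of a fixed-point-free isometry of order
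$p = 3,5,7$ or $13$ to give the same VOA.

Chen, Lam and Shimakura \cite{CLS} confirmed this for $p=3$, and
Abe, Lam and Yamada \cite[Theorem 4.4]{ALY} did so for all four primes.
The latter proof works with the $4p^2$ irreducible modules of
$V_\Lambda^{\la \theta\tau \ra}$ and compares the extensions belonging to
maximal isotropic subgroups of their fusion group. It uses the explicit
twisted modules of a lattice VOA and the list of irreducible $V_\Lambda^+$-modules.
The result also follows from two later and deeper theorems.
One is due to Carnahan \cite{Carnahan} and rests on Monstrous Moonshine and
Borcherds products. The other is the uniqueness of $V^\natural$, for which
Dong, Jiang, Jing and Ren \cite{DJJR} give a computer-assisted proof.
None of these results is used below.

In this note we identify the $\Z_p$-orbifold $V$ with $V^\natural$ by a shorter route.
The automorphism $\theta$ of $V_\Lambda^{\la \tau \ra}$ extends to an involution
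$t$ of $V$, and it suffices to show that the irreducible $t$-twisted module $V(t)$
has conformal weight $1$.
The point is that this can be done without constructing $V(t)$, and without knowing
how $t$ acts outside $V_\Lambda^{\la \tau \ra}$.
We compute the trace of $\theta$ on $V_\Lambda^{\la \tau \ra}$ once inside $V$ and
once inside $V_\Lambda$. After the substitution $z \mapsto -1/z$, both expressions
are series with nonnegative coefficients. Thus each weight of $V(t)$ already occurs
in a $\theta\tau^i$-twisted $V_\Lambda$-module.
Since $p$ is odd, this excludes all weights below $1$.
The weight $1$ then occurs because a holomorphic function on the compact
modular curve $X_0(2)$ is constant.

The strategy of recognizing $V^\natural$ by a $\Z_2$-orbifold construction leading
back to $V_\Lambda$ is not new.
Together with the argument on $X_0(2)$, it is due to Montague
\cite{Montague1}, \cite[Section 5]{Montague2}.
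Tuite \cite{Tuite} discussed it for orbifolds of the Leech theory, with an
involution coming from $-1$.
These are physical arguments, in which the required orbifolds and the properties
of their twisted sectors are assumed.
Rigorous versions with Ising vectors appear in \cite{LY},
\cite[Appendix]{ALY} and \cite[Proposition 2.5]{DJJR}, and our last step is
essentially that of the latter two papers.
Our contribution is the comparison of traces in Proposition \ref{prop:bound},
which takes the place of the $\Z_{2p}$-orbifold theory and the module calculations
of \cite{ALY}.
Like \cite{ALY}, we rely on the orbifold theory of \cite{EMS}, though only for
prime order, and on the characterization of $V_\Lambda$ by Dong and Mason \cite{DMb}.

Section \ref{sec:preliminaries} states the general results that we quote.
In Section \ref{sec:twisted}, we read off three conformal weights from the
transformation law of the eta function.
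The involution $t$ is studied in Section \ref{sec:Z_2}, which ends with the
main result, Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, a \emph{holomorphic VOA} is understood to be simple, rational,
$C_2$-cofinite, of CFT-type and of central charge $24$.
We write $q = e^{2\pi\sqrt{-1}z}$ for $z$ in the upper half-plane.

\subsection{Trace functions}

Let $W$ be a holomorphic VOA and let $g \in \Aut W$ have finite order $n$.

\begin{thm}[\cite{DLM}; see also {\cite[Theorem 2.3]{EMS}}]\label{thm:DLM}
Up to isomorphism, $W$ has exactly one irreducible $g$-twisted module $W(g)$.
Its lowest weight $\rho(g)$, the conformal weight, is rational, and all its weights
lie in $\rho(g) + (1/n)\Z_{\ge 0}$. The series
\[
T_g(z) = \tr_W g\, q^{L(0)-1}, \qquad \ch W(g)(z) = \tr_{W(g)} q^{L(0)-1}
\]
converge to holomorphic functions on the upper half-plane, and
\begin{equation}\label{eq:S}
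T_g(-1/z) = c_g \ch W(g)(z)
\end{equation}
for some constant $c_g$.
\end{thm}

Note that $c_g > 0$. Indeed, put $z = \sqrt{-1}\,y$ and let $y \to 0^+$.
Then the left hand side of \eqref{eq:S} is asymptotic to $e^{2\pi/y}$,
while $\ch W(g)(z)$ is positive.

\subsection{Orbifold constructions of prime order}

The next theorem is taken from \cite[Section 5]{EMS}; see also
\cite[Section 3]{EMS2} and \cite{LS}.
The uniqueness in (1) is \cite[Proposition 5.3]{DMa}.

\begin{thm}\label{thm:EMS}
Let $g \in \Aut W$ have prime order $\ell$, and assume that $\rho(g^i) > 0$
for $1 \le i \le \ell-1$. Then $\rho(g) \in (1/\ell^2)\Z$.
If moreover $\rho(g) \in (1/\ell)\Z$, the following hold.

$(1)$ Let $W^0 = W^{\la g \ra}$ and let $W^i$, $1 \le i \le \ell-1$,
be the part of $W(g^i)$ of integral weight. The $W^0$-module
\[
\widetilde{W}_g = \bigoplus_{i \in \Z_\ell} W^i
\]
has a structure of a $\Z_\ell$-graded simple current extension of $W^0$,
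unique up to isomorphism. It is a holomorphic VOA.

$(2)$ Let $g^* \in \Aut \widetilde{W}_g$ act on $W^i$ as
$e^{2\pi\sqrt{-1}i/\ell}$. The construction in $(1)$ applies to
$\widetilde{W}_g$ and $g^*$, and the resulting VOA is isomorphic to $W$.
\end{thm}

By uniqueness, conjugate automorphisms give isomorphic VOAs.
Another standard consequence of uniqueness is the following extension property.
Here $M \circ \gamma$ denotes the space $M$ with the vertex operators
$Y_M(\gamma v, x)$.

\begin{thm}[{\cite[Theorem 3.3]{Shimakura}}]\label{thm:lift}
In the situation of Theorem \ref{thm:EMS} $(1)$, let $\gamma \in \Aut W^0$ satisfy
$W^i \circ \gamma \cong W^i$ for all $i$.
Then $\gamma$ extends to an automorphism of $\widetilde{W}_g$ preserving each $W^i$.
For $\gamma = 1$, these extensions are the powers of $g^*$.
\end{thm}

\subsection{The Leech lattice VOA}

Recall that $W_1$ is a Lie algebra with bracket $[a,b] = a_{(0)}b$.

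\begin{thm}[{\cite[Theorem 3]{DMb}}]\label{thm:DM}
A holomorphic VOA whose weight one Lie algebra is nonzero and abelian is
isomorphic to $V_\Lambda$.
\end{thm}

We identify $(V_\Lambda)_1$ with $\h = \Lambda \otimes_\Z \C$.
A \emph{lift} of an isometry $\nu \in O(\Lambda)$ is an automorphism of $V_\Lambda$
acting as $\nu$ on $\h$.
The standard group of lifts $O(\hat{\Lambda})$ is an extension of $O(\Lambda)$ by
$\Hom(\Lambda,\Z_2)$, and its center contains an involution $\theta$ lifting $-1$.
The Moonshine VOA is $V^\natural = \widetilde{V}_{\Lambda,\theta}$ \cite{FLM}.
An automorphism of $V_\Lambda$ that is trivial on $\h$ has the form $e^{h(0)}$
with $h \in \h$ \cite[Lemma 2.5]{DN}. This gives a well-known lemma.

\begin{lem}\label{lem:conjugate}
Any two lifts of a fixed-point-free isometry $\nu$ are conjugate in $\Aut V_\Lambda$.
\end{lem}

\begin{proof}
Write the lifts as $g$ and $e^{h(0)}g$, and choose $u \in \h$ with $(1-\nu)u = h$.
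Then $e^{u(0)} g e^{-u(0)} = e^{h(0)}g$.
\end{proof}

\section{Conformal weights of twisted $V_\Lambda$-modules}\label{sec:twisted}

From now on, $p \in \{3,5,7,13\}$, $\nu \in O(\Lambda)$ is fixed-point-free of
order $p$, and $\tau$ is a lift of $\nu$.
Since $p$ is odd, $\nu$ has a lift of order $p$ in $O(\hat{\Lambda})$.
By Lemma \ref{lem:conjugate}, we may assume that $\tau$ is this lift.
Then $\tau$ commutes with $\theta$.

\begin{lem}\label{lem:weights}
For $1 \le i \le p-1$, we have
\[
\rho(\theta) = \frac{3}{2}, \qquad
\rho(\tau^i) = 1 + \frac{1}{p}, \qquad
\rho(\theta\tau^i) = 1 - \frac{1}{2p}.
\]
\end{lem}

\begin{proof}
A lift $g$ of a fixed-point-free isometry $\mu$ permutes the summands of
$V_\Lambda = \bigoplus_{\alpha \in \Lambda} M(1) \otimes e^\alpha$ and stabilizes
only the one with $\alpha = 0$. Hence
$T_g = q^{-1} \prod_{n \ge 1} \det(1 - q^n\mu)^{-1}$.
The minimal polynomial of $\nu^i$ is the $p$th cyclotomic polynomial, so
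\[
\det(1 - x\nu^i) = \Big( \frac{1-x^p}{1-x} \Big)^{24/(p-1)}, \qquad
\det(1 + x\nu^i) = \frac{\det(1 - x^2\nu^{2i})}{\det(1 - x\nu^i)}.
\]
Set $f_\ell(z) = (\eta(z)/\eta(\ell z))^{24/(\ell-1)} = q^{-1} + O(1)$ for
$\ell = 2, p$, where $\eta$ is the Dedekind eta function. Then
\[
T_\theta(z) = f_2(z), \qquad T_{\tau^i}(z) = f_p(z), \qquad
T_{\theta\tau^i}(z) = \frac{f_p(2z)}{f_p(z)}.
\]
Since $\eta(-1/z) = (z/\sqrt{-1})^{1/2}\eta(z)$, the substitution $z \mapsto -1/z$
turns these three functions into
\[
\frac{2^{12}}{f_2(z/2)}, \qquad \frac{p^{12/(p-1)}}{f_p(z/p)}, \qquad
\frac{f_p(z/p)}{f_p(z/2p)}.
\]
Their leading exponents in $q$ are $1/2$, $1/p$ and $-1/2p$.
Now apply \eqref{eq:S}.
\end{proof}

Thus Theorem \ref{thm:EMS} (1) applies to $\tau$. We write
\[
V = \widetilde{V}_{\Lambda,\tau} = \bigoplus_{i \in \Z_p} V^i, \qquad
V^0 = V_\Lambda^{\la \tau \ra}, \qquad \zeta = \tau^* \in \Aut V.
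\]
As $\nu$ fixes no nonzero vector of $\h$ and $\rho(\tau^i) > 1$ for
$1 \le i \le p-1$, we have $V_1 = 0$.

\section{A $\Z_2$-orbifold construction on $\widetilde{V}_{\Lambda,\tau}$}
\label{sec:Z_2}

\begin{lem}\label{lem:t}
There is $t \in \Aut V$ with $t^2 = 1$ that commutes with $\zeta$ and agrees
with $\theta$ on $V^0$.
\end{lem}

\begin{proof}
Since $\theta$ commutes with $\tau$, it preserves $V^0$, and
$V_\Lambda(\tau^i) \circ \theta$ is again an irreducible $\tau^i$-twisted module.
It is therefore isomorphic to $V_\Lambda(\tau^i)$.
Taking the parts of integral weight, we get $V^i \circ \theta \cong V^i$ for
$i \ne 0$, and the case $i = 0$ is clear.
By Theorem \ref{thm:lift}, $\theta|_{V^0}$ extends to $s \in \Aut V$ commuting
with $\zeta$, and $s^2 \in \la \zeta \ra$. Take $t = s^p$.
\end{proof}

We come to the key step.

\begin{prop}\label{prop:bound}
The automorphism $t$ has order $2$, and all weights of $V(t)$ lie in
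$1 + (1/2)\Z_{\ge 0}$.
\end{prop}

\begin{proof}
The subVOA $V^0$ consists of the fixed points of $\zeta$ in $V$, and also of
the fixed points of $\tau$ in $V_\Lambda$. Averaging over these two groups gives
\[
\sum_{i=0}^{p-1} T_{t\zeta^i}(z)
= p \tr_{V^0} \theta\, q^{L(0)-1}
= \sum_{i=0}^{p-1} T_{\theta\tau^i}(z).
\]
Replace $z$ by $-1/z$. By \eqref{eq:S}, we obtain
\begin{equation}\label{eq:key}
\sum_{i=0}^{p-1} c_{t\zeta^i} \ch V(t\zeta^i)
= \sum_{i=0}^{p-1} c_{\theta\tau^i} \ch V_\Lambda(\theta\tau^i).
\end{equation}
All the constants are positive, so no terms cancel.
Hence $\rho(t)$ is a weight of $V_\Lambda(\theta\tau^i)$ for some $0 \le i \le p-1$.
By Lemma \ref{lem:weights} and Theorem \ref{thm:DLM},
\[
\rho(t) \in (1/2p)\Z \quad \text{and} \quad \rho(t) > 1/2.
\]
In particular $t \ne 1$, and so $\rho(t) \in (1/4)\Z$ by Theorem \ref{thm:EMS}.
Since $p$ is odd, $(1/2p)\Z \cap (1/4)\Z = (1/2)\Z$.
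Thus $\rho(t)$, and with it every weight of $V(t)$, lies in $1 + (1/2)\Z_{\ge 0}$.
\end{proof}

\begin{lem}\label{lem:weight_one}
$\rho(t) = 1$.
\end{lem}

\begin{proof}
Let $F = T_t - T_\theta$, where the traces are taken on $V$ and $V_\Lambda$,
respectively. Since $V_1 = 0$ and $\theta = -1$ on $\h$,
\[
F(z) = 24 + O(q)
\]
is a power series in $q$.
By \eqref{eq:S}, Proposition \ref{prop:bound} and $\rho(\theta) = 3/2$,
\[
F(-1/z) = c_t \dim V(t)_1 + O(q^{1/2})
\]
is a power series in $q^{1/2}$.
So $F(z)$ has period $1$ and $F(-1/z)$ has period $2$.
That is, $F$ is invariant under $z \mapsto z+1$ and $z \mapsto z/(2z+1)$,
which generate $\Gamma_0(2)/\{\pm 1\}$.
The two expansions also show that $F$ is holomorphic at the two cusps $\infty$
and $0$. Hence $F$ is holomorphic on the compact Riemann surface $X_0(2)$,
and so it is constant.
Therefore $c_t \dim V(t)_1 = 24$, and $V(t)_1 \ne 0$.
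\end{proof}

\begin{thm}\label{thm:main}
Let $p \in \{3,5,7,13\}$ and let $\tau \in \Aut V_\Lambda$ be any lift of a
fixed-point-free isometry of $\Lambda$ of order $p$.
Then $\widetilde{V}_{\Lambda,\tau} \cong V^\natural$ as VOAs.
\end{thm}

\begin{proof}
By Lemma \ref{lem:weight_one} and Theorem \ref{thm:EMS} (1), we can form the
holomorphic VOA $U = \widetilde{V}_t$.
Since $V_1 = 0$, we have $U_1 = V(t)_1 \ne 0$, and $t^*$ acts on $U_1$ as $-1$.
A Lie algebra on which $-1$ is an automorphism is abelian,
so $U \cong V_\Lambda$ by Theorem \ref{thm:DM}.
This isomorphism carries $t^*$ to a lift of $-1$, which is conjugate to $\theta$
by Lemma \ref{lem:conjugate}.
Theorem \ref{thm:EMS} (2) now gives
\[
V \cong \widetilde{U}_{t^*} \cong \widetilde{V}_{\Lambda,\theta} = V^\natural.
\qedhere
\]
\end{proof}

\begin{rmk}
Although the action of $t$ on $V^i$, $i \ne 0$, was never described,
the proof of Lemma \ref{lem:weight_one} determines its trace on $V$, namely
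$T_t(z) = (\eta(z)/\eta(2z))^{24} + 24$.
\end{rmk}

\end{document}
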